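\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand\tup[1]{\left\langle #1 \right\rangle}

\title{The sharp Level-$1{:}3$ inequality on the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
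\maketitle

\begin{abstract}
The Level-$1{:}3$ inequality limits how negative the third cross Fourier level of two increasing functions can be. Chang, Li, Wang and Wang proved it on the discrete cube with constant $2$ and asked whether the best constant is $1/(3\log(4/3))=1.1586\ldots$. We show that it is: all increasing $f,g:\{-1,1\}^n\to\R$ satisfy
$$
W_3[f,g]\ge-\frac{W_1[f,g]}{3\log(4/3)}\,
\log\left(\frac{\sqrt{\Var(f)\Var(g)}}{W_1[f,g]}\right),
$$
and we characterize the cases of equality. We also show that the best constant is $2/3$ in the limit where the logarithm tends to infinity. Both results follow from bilinear Level-$2$ inequalities for non-negative functions in a negative Sobolev norm. As an application, we raise the constant in the antipodal correlation inequality from $1/24$ to $1/16$.

\medskip
\noindent\textbf{Keywords:} Level inequalities, Sharp constants, Increasing functions, Discrete Fourier analysis, Correlation inequalities

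\medskip
\noindent\textbf{Mathematics Subject Classification:} 06E30; 42C10; 60E15
\end{abstract}

\section{Introduction}

Quantitative forms of the Harris--Kleitman correlation inequality depend on comparing the Fourier levels of two increasing functions. Talagrand~\cite{Talagrand} bounded the second level in terms of the first, and Keller and Kindler~\cite{KK} treated the higher levels. Eldan~\cite[Proposition~17]{Eldan} discovered, in Gaussian space, that a \emph{lower} bound on the third level costs only one logarithm. This gain lies behind his correlation inequality for antipodal functions.

We use the cube $\{-1,1\}^n$ with the uniform measure and the coordinatewise order. Put $\chi_S(x)=\prod_{i\in S}x_i$, $\hat f(S)=\E[f\chi_S]$, and
$$
f^{=k}:=\sum_{|S|=k}\hat f(S)\chi_S,\qquad
W_k[f,g]:=\sum_{|S|=k}\hat f(S)\hat g(S),\qquad W_k[f]:=W_k[f,f].
$$
A function $f$ is increasing when all the derivatives $D_if:=\frac12\bigl(f(x^{i\to1})-f(x^{i\to-1})\bigr)$ are non-negative. If $W_1[f,g]>0$, we write
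$$
\ell(f,g):=\log\left(\frac{\sqrt{\Var(f)\Var(g)}}{W_1[f,g]}\right)\ge0.
$$
Using complex hypercontractivity and discrete Riesz transforms, Chang, Li, Wang and Wang obtained the following form of Eldan's inequality.

\begin{theorem}[{\cite[Theorem~1.3]{CLWW}}]
If $f,g:\{-1,1\}^n\to\R$ are increasing and $W_1[f,g]>0$, then $W_3[f,g]\ge-2\,W_1[f,g]\,\ell(f,g)$.
\end{theorem}

To our knowledge, $2$ is the best constant in the literature. The same authors observed that the increasing functions
\begin{equation}\label{eq:example}
f=x_1+x_2+x_3+x_1x_2x_3,\qquad g=x_1+x_2+x_3-x_1x_2x_3
\end{equation}
have $W_1[f,g]=3$, $W_3[f,g]=-1$ and $\Var(f)=\Var(g)=4$. Hence the constant is at least
$$
C_*:=\frac1{3\log(4/3)}=1.158686\ldots.
$$
They asked whether this value is optimal~\cite[Question~6.1]{CLWW}. Our main result says that it is.

\begin{theorem}[Sharp Level-$1{:}3$ inequality]\label{thm:main}
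Let $f,g:\{-1,1\}^n\to\R$ be increasing, with $W_1[f,g]>0$. Then
\begin{equation}\label{eq:main}
W_3[f,g]\ge-C_*\,W_1[f,g]\,\ell(f,g).
\end{equation}
Equality holds if and only if
\begin{equation}\label{eq:equality}
f-\E f=f^{=1}+f^{=3},\qquad g-\E g=c\,(f^{=1}-f^{=3})\quad\text{for some }c>0,
\end{equation}
and either $f^{=3}=0$ or $|D_if^{=3}|\equiv\hat f(\{i\})$ for every $i$.
\end{theorem}

In particular, equality forces $\ell(f,g)\in\{0,\log(4/3)\}$. For large $\ell(f,g)$ the optimal constant is smaller.

\begin{theorem}[The asymptotic constant]\label{thm:asymptotic}
Under the same assumptions, with $\ell=\ell(f,g)$,
\begin{equation}\label{eq:asymptotic}
W_3[f,g]\ge-\frac23\,W_1[f,g]\bigl(\ell+\log(2+2\ell)\bigr).
\end{equation}
Conversely, there is a sequence of increasing Boolean pairs with $\ell\to\infty$ and
$$
W_3[f,g]=-\frac23\,W_1[f,g]\Bigl(\ell+\frac14\log\ell+O(1)\Bigr).
$$
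\end{theorem}

The factor $2/3$ already occurs in \cite[Section~4]{CLWW}, in a bound that has Dirichlet energies in place of variances.

We deduce both inequalities from a statement about two non-negative functions. Define
$$
\|u\|_{-1}^2:=\sum_{k\ge0}\frac{W_k[u]}{k+1}.
$$

\begin{theorem}[Sharp bilinear Level-$2$ inequality]\label{thm:level2}
Let $u,v:\{-1,1\}^n\to[0,\infty)$ have $\E u=\E v=1$, and put $t=-W_2[u,v]$. Then
\begin{equation}\label{eq:level2}
\|u\|_{-1}\|v\|_{-1}\ge(4/3)^t,
\end{equation}
with strict inequality unless $t\in\{0,1\}$. Moreover, with $t_+=\max\{t,0\}$,
\begin{equation}\label{eq:level2-large}
\|u\|_{-1}\|v\|_{-1}\ge\frac{e^{t_+/2}}{1+t_+/2}.
\end{equation}
\end{theorem}

The pair $u=1+x_1x_2$, $v=1-x_1x_2$ gives equality in \eqref{eq:level2}.

\subsection{Correlation inequalities}

For increasing $f,g:\{-1,1\}^n\to\{0,1\}$, the influences are $\Inf_i[f]=2\hat f(\{i\})$, so that $\I[f,g]:=\sum_i\Inf_i[f]\Inf_i[g]=4W_1[f,g]$. The function $g$ is \emph{antipodal} if $g(x)+g(-x)=1$. Eldan~\cite{Eldan} studied this case in connection with Chv\'atal's conjecture, which has since been proved by other methods~\cite{CLL}. His correlation inequality was obtained with the constant $1/24$ in \cite[Theorem~1.5]{CLWW}. Inserting Theorem~\ref{thm:main} into that argument gives the following.

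\begin{cor}\label{cor:correlation}
If $f,g:\{-1,1\}^n\to\{0,1\}$ are increasing, $g$ is antipodal and $\I[f,g]>0$, then
$$
\Cov(f,g)\ge\frac1{16}\cdot\frac{\I[f,g]}{\sqrt{\log\bigl(4e\sqrt{\Var(f)\Var(g)}/\I[f,g]\bigr)}}.
$$
\end{cor}

\subsection{Proof overview}

To pass from level $2$ to level $3$, we apply Theorem~\ref{thm:level2} to the pairs $(D_if,D_ig)$ and use Jensen's inequality. This step is taken from \cite[Section~3]{Eldan} and \cite[Section~4]{CLWW}; indeed, $\|D_if\|_{-1}$ is the $L^2$ norm of the $i$-th Riesz transform of $f$ used in \cite{CLWW}. The new work is the proof of \eqref{eq:level2}.

Cauchy--Schwarz gives $\|u\|_{-1}\|v\|_{-1}\ge1+t/3$, which settles $0\le t\le1$. Positivity of the noise operator, used as in \cite{KKM}, settles $1.25\le t\le1.6$. The other three ranges need separate ideas.

\medskip\noindent\emph{A perturbed square ($1<t\le1.25$).}
Here we must beat Cauchy--Schwarz by an amount linear in $t-1$. We test $u$ and $v$ against the squares of two polynomials of degree four, built from the quadratic part of $u-v$.

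\medskip\noindent\emph{Extremal pairs ($1.6\le t\le5.1$).}
After smoothing, it suffices to bound $L^2$ norms from below. We take an extremal pair for this problem. The first variation bounds its Dirichlet energy, and the second variation bounds the effect of removing the overlap $\min\{u,v\}$. What remains is a disjointly supported pair, for which positivity of the noise operator gives more information.

\medskip\noindent\emph{Opposite Cholesky factorizations ($t\ge5.1$).}
We factor the second-moment matrices of $u$ and $v$ in opposite coordinate orders. This produces two quadratic forms whose exponentials are efficient test functions for $\|\cdot\|_{-1}$.

\medskip
The numerical estimates below involve only finitely many explicit numbers and can be checked with a pocket calculator.

\medskip\noindent\emph{Organization.}
Section~\ref{sec:prelim} sets up notation and proves two product estimates. Sections~\ref{sec:near}, \ref{sec:middle} and~\ref{sec:large} treat the three ranges. Section~\ref{sec:proofs} combines them, and Section~\ref{sec:correlation} proves Corollary~\ref{cor:correlation}. The examples for Theorem~\ref{thm:asymptotic} are in Section~\ref{sec:sharpness}.

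\section{Preliminaries}\label{sec:prelim}

\subsection{Noise and energy}

We write $\tup{h,h'}=\E[hh']$ and $\|h\|=\tup{h,h}^{1/2}$. For $0\le\rho\le1$, the noise operator $T_\rho h=\sum_k\rho^kh^{=k}$ preserves non-negativity. The Dirichlet form is
$$
\En(h,h'):=\sum_i\tup{D_ih,D_ih'}=\sum_kk\,W_k[h,h'].
$$
By Cauchy--Schwarz,
\begin{equation}\label{eq:duality}
\tup{u,\phi}^2\le\|u\|_{-1}^2\bigl(\|\phi\|^2+\En(\phi,\phi)\bigr).
\end{equation}
Applying $(a_+-b_+)^2\le(a_+-b_+)(a-b)$ and $(e^{a/2}-e^{b/2})^2\le\frac14(e^a-e^b)(a-b)$ along each edge gives the standard inequalities
\begin{equation}\label{eq:SV}
\En(h_+,h_+)\le\En(h_+,h),\qquad \En(e^{h/2},e^{h/2})\le\tfrac14\En(e^h,h).
\end{equation}
The second is an endpoint case of the Stroock--Varopoulos inequality.

Let $M_h$ be the symmetric matrix with zero diagonal and off-diagonal entries $\hat h(\{i,j\})$. Then $\|M_h\|_{\HS}^2=2W_2[h]$. The matrix $\E[h\,xx^{\mathsf T}]=(\E h)I+M_h$ is positive semidefinite when $h\ge0$.

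\subsection{Admissible pairs}

Call $(u,v)$ \emph{admissible} if $u,v$ are non-negative, even (invariant under $x\mapsto-x$), and $\E u\,\E v=1$. For such a pair we always write
$$
t=-W_2[u,v],\qquad s=\frac{u+v}2,\qquad d=\frac{u-v}2,\qquad s_k=W_{2k}[s],\qquad d_k=W_{2k}[d].
$$
Then $W_{2k}[u,v]=s_k-d_k$. In particular $s_0=1+d_0$ and $d_1=t+s_1$, so
\begin{equation}\label{eq:Delta}
\frac{\|u\|_{-1}^2+\|v\|_{-1}^2}2=1+\frac t3+\Delta,
\qquad
\Delta:=2d_0+\frac23s_1+\sum_{k\ge2}\frac{s_k+d_k}{2k+1}.
\end{equation}
Since $\tup{u,T_{\sqrt r}\,v}\ge0$, we have
\begin{equation}\label{eq:positivity}
\sum_{k\ge2}s_kr^k\ge tr-1\qquad(0\le r\le1).
\end{equation}

\subsection{Products of homogeneous polynomials}

The first lemma is the cube version of a familiar bound for products of Wiener chaoses.

\begin{lemma}\label{lem:product}
If $h,h'$ are homogeneous of degrees $p,q$ and $0\le j\le\min\{p,q\}$, then
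$$
W_{p+q-2j}[hh']\le\binom pj\binom qj\binom{p+q-2j}{p-j}\|h\|^2\|h'\|^2.
$$
\end{lemma}

\begin{proof}
For $|U|=p+q-2j$,
$$
\widehat{hh'}(U)=\sum_{\substack{A\subseteq U\\|A|=p-j}}\ \sum_{\substack{J\cap U=\emptyset\\|J|=j}}\hat h(A\cup J)\,\widehat{h'}((U\setminus A)\cup J).
$$
Put $\sigma(A)=\sum_{S\supseteq A}\hat h(S)^2$, and define $\sigma'$ from $h'$ in the same way. Two applications of Cauchy--Schwarz give $\widehat{hh'}(U)^2\le\binom{|U|}{p-j}\sum_A\sigma(A)\sigma'(U\setminus A)$. Sum over $U$, using $\sum_{|A|=p-j}\sigma(A)=\binom pj\|h\|^2$ and its analogue for $h'$.
\end{proof}

For a quadratic factor we need a bound in terms of its operator norm.

\begin{lemma}\label{lem:quadratic}
Let $z$ be homogeneous of degree $2$, with $\|z\|=1$ and $\|M_z\|_{\op}^2\le\mu$. If $h_2,h_4$ are homogeneous of degrees $2$ and $4$, then
$$
W_4[zh_2]\le(2+2\mu)\|h_2\|^2,\qquad
W_4[zh_4]\le16\mu\|h_4\|^2,\qquad
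W_6[zh_4]\le(3+6\mu)\|h_4\|^2.
$$
\end{lemma}

\begin{proof}
Write $M=M_z$. Multiplication by $x_i$ is $D_i+D_i^*$, and operators with different indices commute. Hence multiplication by $z$ is $C+B+C^*$, where
$$
C=\sum_{i<j}M_{ij}D_iD_j,\qquad B=\sum_{i,j}M_{ij}D_i^*D_j.
$$
These three operators change the degree by $-2$, $0$ and $2$. For $h$ homogeneous of degree $k$, we have $|\tup{h,Bh}|\le\sqrt\mu\sum_i\|D_ih\|^2=k\sqrt\mu\|h\|^2$. As $B$ is self-adjoint, this proves the second bound.

Let $\pi_i=D_i^*D_i=I-D_iD_i^*$, an orthogonal projection, and let $b_i=\sum_jM_{ij}D_j$, which commutes with $\pi_i$. For distinct $i,j,l$, we have the commutators
$$
[D_iD_j,D_i^*D_j^*]=I-\pi_i-\pi_j,\qquad [D_iD_j,D_i^*D_l^*]=(I-2\pi_i)D_l^*D_j.
$$
Summing them and using $\sum_{i<j}M_{ij}^2=1$ gives
$$
CC^*-C^*C=I+\sum_i(I-2\pi_i)b_i^*b_i-2\sum_{i,j}M_{ij}^2(I-\pi_i)\pi_j\preceq I+\sum_ib_i^*b_i.
$$
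On level $k$ we have $\sum_i\|b_ih\|^2\le k\mu\|h\|^2$. Thus the squared norm $c_k$ of $C^*$ on level $k$ satisfies $c_k\le c_{k-2}+1+k\mu$. Since $c_0=1$, we get $c_2\le2+2\mu$ and $c_4\le3+6\mu$.
\end{proof}

\section{A perturbed square near the extremal pair}\label{sec:near}

\begin{prop}\label{prop:near}
If an admissible pair has $t=1+\varepsilon$ with $0<\varepsilon\le1/4$, then
$$
\Delta\ge0.0505\,\varepsilon+0.07\,\varepsilon^2.
$$
\end{prop}

The linear term comes from the levels up to $8$. Put
$$
\Delta_0:=2d_0+\frac23s_1+\sum_{k=2}^4\frac{s_k+d_k}{2k+1}.
$$

\begin{lemma}\label{lem:low}
Under the assumptions of Proposition~\ref{prop:near}, $\Delta_0\ge0.0505\,\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $\Delta_0<0.0505\,\varepsilon$. Put $\eta=\varepsilon-2d_0$ and $T=d_1=1+\varepsilon+s_1$. Then
\begin{equation}\label{eq:small}
0<\eta\le\tfrac14,\qquad \Delta_0-d_0<0.0505\,\eta,\qquad 1\le\E s\le1+d_0/2\le T\le3.
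\end{equation}
Let
$$
q=d^{=2},\qquad z=q/\sqrt T,\qquad y=z^2-1,\qquad a=\|y^{=2}\|,\qquad b=\|y^{=4}\|,
$$
and put $\kappa=\|y\|^2=a^2+b^2$.

\medskip\noindent\emph{The operator norm.}
The matrices $(\E u)I+M_s+M_d$ and $(\E v)I+M_s-M_d$ are positive semidefinite. Therefore $\|M_d\|_{\op}\le\sqrt{s_0}+\sqrt{d_0}+\sqrt{2s_1}$, and Cauchy--Schwarz gives
$$
\|M_d\|_{\op}^2\le\bigl(1+\tfrac1{38}+\tfrac17\bigr)(s_0+38d_0+14s_1)
\le1.17\bigl(1+s_1+\tfrac{39}2\Delta_0\bigr)\le1.17\,T.
$$
So Lemma~\ref{lem:quadratic} applies to $z$ with $\mu=1.17$.

\medskip\noindent\emph{The test functions.}
Let $\theta=0.075$ and $p=T+\theta y$. Since $u,v\ge0$,
$$
0\le\tfrac12\E\bigl[u(p-q)^2+v(p+q)^2\bigr]=\tup{s,p^2+q^2}-2\tup{d,pq}.
$$
Here $p^2+q^2=T^2+T+T(1+2\theta)y+\theta^2y^2$, $pq=Tq+\theta\sqrt T\,zy$, and $\tup{z,zy}=\kappa$. Dividing by $T$, we obtain
\begin{equation}\label{eq:test}
2T+2\theta\kappa-(\E s)\Bigl(T+1+\frac{\theta^2\kappa}T\Bigr)
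\le\Bigl\langle s-\E s,\,1.15\,y+\frac{\theta^2}Ty^2\Bigr\rangle-\frac{2\theta}{\sqrt T}\tup{d-q,zy}.
\end{equation}
By \eqref{eq:small}, the left side is at least $T-1-2d_0+(2\theta-\theta^2)\kappa\ge\eta+0.144\,\kappa$. For the right side, introduce the forms
$$
P=\tfrac32W_2+5W_4+7W_6+9W_8,\qquad P'=W_0+5W_4+7W_6.
$$
The function $d-q$ has no level-$2$ part, so Cauchy--Schwarz on each level gives
\begin{equation}\label{eq:CS}
(\eta+0.144\,\kappa)^2\le(\Delta_0-d_0)\,\Sigma,\qquad
\Sigma:=P\Bigl[1.15\,y+\frac{\theta^2}Ty^2\Bigr]+\frac{4\theta^2}TP'[zy].
\end{equation}

\medskip\noindent\emph{The cost $\Sigma$.}
By Lemma~\ref{lem:quadratic} and $(X+Y)^2\le16X^2+\frac{16}{15}Y^2$,
$$
P'[zy]\le a^2+5\bigl(16\cdot4.34\,a^2+\tfrac{16}{15}\cdot18.72\,b^2\bigr)+7\cdot10.02\,b^2\le170\kappa+180a^2.
$$
For the three products in $y^2$, Lemma~\ref{lem:product} gives the following constants.
$$
\begin{array}{c|cccc|c}
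&W_2&W_4&W_6&W_8&P\\\hline
y^{=2}\cdot y^{=2}&8&6&0&0&42\\
y^{=2}\cdot y^{=4}&6&32&15&0&274\\
y^{=4}\cdot y^{=4}&32&216&320&70&3998
\end{array}
$$
By the triangle inequality,
\begin{align*}
W_2[y^2]^{1/2}&\le\sqrt8\,a^2+2\sqrt6\,ab+\sqrt{32}\,b^2\le8\kappa,\\
W_4[y^2]^{1/2}&\le\sqrt6\,a^2+2\sqrt{32}\,ab+\sqrt{216}\,b^2\le17\kappa,\\
P[y^2]^{1/2}&\le\sqrt{42}\,a^2+2\sqrt{274}\,ab+\sqrt{3998}\,b^2\le68\kappa.
\end{align*}
In particular, $P[y,y^2]\le(12a+85b)\kappa\le86\kappa^{3/2}$. We also have $1.15^2P[y]+4\theta^2\cdot180a^2\le6.6125\,\kappa$ and $T\ge1+\eta$. Expanding $\Sigma$ therefore gives
$$
\Sigma\le\kappa\left(6.6125+\frac{3.825+1.12\sqrt\kappa}{1+\eta}+0.15\,\kappa\right).
$$
Now use $1.12\sqrt\kappa\le3.825\,\eta+0.082\,\kappa/\eta$ and $\eta\le1/4$ to get $\eta\Sigma\le10.44\,\eta\kappa+0.12\,\kappa^2$. Since $\Sigma>0$ by \eqref{eq:CS}, we conclude from \eqref{eq:small} and \eqref{eq:CS} that
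\begin{align*}
0&>(\eta+0.144\,\kappa)^2-0.0505\,(10.44\,\eta\kappa+0.12\,\kappa^2)\\
&=\eta^2-0.23922\,\eta\kappa+0.014676\,\kappa^2\ \ge\ (\eta-0.12\,\kappa)^2.
\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Take $r=1-\varepsilon/5$ in \eqref{eq:positivity}. Then $tr-1\ge3\varepsilon/4$, and for all $k$,
$$
(2k+1)r^k\le(2k+1)e^{-k\varepsilon/5}\le\frac{10}{e\varepsilon}+1\le\frac4\varepsilon.
$$
Splitting the sum after $k=4$ gives $3\varepsilon/4\le9\Delta_0+\frac4\varepsilon(\Delta-\Delta_0)$. By Lemma~\ref{lem:low},
\[
\Delta\ge\Bigl(1-\frac{9\varepsilon}4\Bigr)\Delta_0+\frac3{16}\varepsilon^2\ge0.0505\,\varepsilon+0.07\,\varepsilon^2.\qedhere
\]
\end{proof}

\section{Extremal pairs and a Level-2 inequality in \texorpdfstring{$L^2$}{L2}}\label{sec:middle}

Let $\Phi$ be the convex $C^1$ function that is affine on $[11/3,\infty)$ and satisfies
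$$
\Phi(t)=2t+\tfrac47(t-2)_+^2\qquad(t\le11/3).
$$

\begin{prop}\label{prop:L2}
Every admissible pair satisfies $\frac12(\|u\|^2+\|v\|^2)\ge\Phi(t)$.
\end{prop}

The proof plays an energy bound against the absence of odd levels, an idea familiar from the work of Lata\l a and Oleszkiewicz~\cite{LO} on the Khinchin--Kahane inequality.

\begin{proof}
Write $G=\frac12(\|u\|^2+\|v\|^2)$. For an admissible pair put
$$
F=\tup{u,v}\ge0,\qquad H=\sum_{k\ge2}d_k,\qquad J=\sum_{k\ge2}(k-2)d_k.
$$
We have $G=2\|d\|^2+F$ and $\sum_{k\ge2}s_k=t-1+F+H$. Consequently,
\begin{align}
G&\ge2t+2s_1+F+2H,\label{eq:G}\\
\sum_kk(s_k+d_k)&\ge3t-2+2s_1+2F+4H+J.\label{eq:E}
\end{align}

\noindent\emph{Step 1: an extremal pair.}
The tangent line to $\Phi$ at $\tau\in[2,11/3]$ is $t\mapsto\Phi'(\tau)(t-\alpha(\tau))$, where $\alpha(\tau)=\frac47(\tau^2-4)/\Phi'(\tau)\in[0,2]$. The function $\Phi$ is the maximum of these lines. Fix $n$, and let $m$ be the maximum of
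$$
-\Phi'(\tau)\,\frac{W_2[u,v]+\alpha(\tau)W_0[u,v]}{\frac12(\|u\|^2+\|v\|^2)}
$$
over $\tau\in[2,11/3]$ and even $u,v\ge0$, not both zero. It exists by homogeneity and compactness. We must show that $m\le1$, so suppose that $m>1$.

At a maximizer both functions are nonzero. After multiplying them by a common factor, we may assume that $(u,v)$ is admissible. Optimality of $\tau$ gives $\Phi'(\tau)=\Phi'(t)$ and $G=\Phi(t)/m$. In particular, $t>2$ by \eqref{eq:G}. Put $\alpha=\alpha(\tau)$, $\lambda=\Phi'(t)/m$ and $K=W_2+\alpha W_0$. Then
$$
\mathcal Q(u',v'):=\tfrac12(\|u'\|^2+\|v'\|^2)+\lambda K[u',v']\ge0
$$
for all even $u',v'\ge0$, with equality at $(u,v)$. Minimizing pointwise in each variable gives
\begin{equation}\label{eq:EL}
u=\lambda(-v^{=2}-\alpha\E v)_+,\qquad v=\lambda(-u^{=2}-\alpha\E u)_+.
\end{equation}
By \eqref{eq:SV}, $\En(u,u)\le-\lambda\En(u,v^{=2})=2\lambda t$, and the same holds for $v$. Hence
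\begin{equation}\label{eq:energy}
\sum_kk(s_k+d_k)\le\lambda t.
\end{equation}

\noindent\emph{Step 2: the overlap.}
Let $w=\min\{u,v\}$ and $Z=-K[w,s]$. On the support of $w$, both positive parts in \eqref{eq:EL} can be dropped. Thus $\tup{w,s}=\lambda Z$, so $Z\ge0$. For the same reason the linear terms vanish when we expand $\mathcal Q$ at $(u,v)$ in the direction $(w,-w)$:
$$
0\le\mathcal Q(u+w,v-w)=\|w\|^2-\lambda K[w,w].
$$
Since $0\le w\le s$, it follows that $K[w,w]\le Z$. Next, $Z\le-W_2[w,s]\le\sqrt{Zs_1}$, and $F\ge\tup{w,s}$ because $uv\ge ws$. In summary,
\begin{equation}\label{eq:overlap}
K[w,w]\le Z,\qquad s_1\ge Z,\qquad F\ge\lambda Z.
\end{equation}
Insert these bounds into \eqref{eq:G}, \eqref{eq:E} and \eqref{eq:energy}. Since $m>1$ and the left sides below are positive,
\begin{align}
2t+2Z+2H&\le G-\lambda Z<\Phi(t)-\Phi'(t)Z,\label{eq:H}\\
3t-2+2Z+4H+J&\le\lambda(t-2Z)<\Phi'(t)(t-2Z).\label{eq:J}
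\end{align}

\noindent\emph{Step 3: removing the overlap.}
The functions $u-w=|d|+d$ and $v-w=|d|-d$ are non-negative and have disjoint supports. Put $c_k=W_{2k}[u-w,v-w]$. Then
$$
c_k\ge-d_k,\qquad0\le c_0\le1,\qquad\sum_kc_k=0,\qquad\sum_kc_kr^k\ge0\quad(0\le r\le1).
$$
By \eqref{eq:overlap},
$$
c_1+\alpha c_0=K[u,v]-2K[w,s]+K[w,w]\le\alpha-t+3Z.
$$
Put $z=t-2>0$ and let $\xi>0$. Since $\alpha\le2$, we get $c_1+(2+\xi)c_0\le\xi-z+3Z$. For $r=1/(1+\xi)$ we have $\sum_kc_k(r^{k-2}-1)\ge0$. The terms $k=0,1$ of this sum add up to $\xi(c_1+(2+\xi)c_0)$. Therefore
\begin{equation}\label{eq:disjoint}
\sum_{k\ge2}d_k\bigl(1-(1+\xi)^{2-k}\bigr)\ge\xi(z-\xi-3Z).
\end{equation}

\noindent\emph{Step 4: the contradiction.}
Choose $\xi,A,B$ from the following table.
$$
\begin{array}{c|ccc}
&\xi&A&B\\\hline
0<z\le1&0.4z&0.57&0.06z\\
1<z\le1.5&0.4z&0.67&0.034z\\
z>1.5&0.6&0.67&0.048
\end{array}
$$
In each row $A>4B$, and $1-(1+\xi)^{-j}\le A+Bj$ for all $j\ge0$. To see the latter, use
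$$
1-e^{-x}\le\min\{0.57+0.15x,\ 0.67+0.1x\}
$$
together with, respectively, $\log(1+\xi)\le\xi$, $\log(1+\xi)\le0.85\xi$ for $\xi\ge0.4$, and $\log1.6<0.48$. So the left side of \eqref{eq:disjoint} is at most $(A-4B)H+B(4H+J)$. By \eqref{eq:H} and \eqref{eq:J},
$$
\xi(z-\xi)-3\xi Z<R_0-R_1Z,
$$
where
$$
R_0=\frac{A-4B}2\bigl(\Phi(t)-2t\bigr)+B\bigl(t\Phi'(t)-3t+2\bigr),\qquad
R_1=A\Bigl(1+\frac{\Phi'(t)}2\Bigr)-2B.
$$
This is impossible once we check that $R_0\le\xi(z-\xi)$ and $R_1\ge3\xi$. For $z\le5/3$,
$$
R_0=\tfrac27Az^2+\tfrac97Bz,\qquad R_1=A\bigl(2+\tfrac47z\bigr)-2B.
$$

In the first two rows, $R_0\le0.24z^2=\xi(z-\xi)$. Also $R_1-3\xi$ decreases in $z$, and at the two right endpoints we have $R_1>1.34>1.2$ and $R_1>1.81>1.8$.

In the third row, $R_1$ is non-decreasing and starts above $1.81$. The function $R_0$ is convex on $[3/2,5/3]$. Its values at the endpoints are below $0.524$ and $0.635$, while those of $\xi(z-\xi)$ are $0.54$ and $0.64$. For $z\ge5/3$ we have $\Phi'(t)=82/21$, so $R_0$ is affine with slope $0.239\cdot\frac{40}{21}+0.048\cdot\frac{19}{21}<0.5<\xi$. This completes the check.
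\end{proof}

\begin{cor}\label{cor:middle}
Every admissible pair with $t\le5.1$ satisfies
$$
\Delta\ge0.28\,t-0.392+\tfrac4{35}(t-2.8)_+^2.
$$
\end{cor}

\begin{proof}
Let $r=5/7$ and $\rho=r^{1/4}$. The pair $(T_\rho u,T_\rho v)$ is admissible, with parameter $rt\le11/3$. Since $(2k+1)r^k\le125/49$ for every integer $k\ge0$, Proposition~\ref{prop:L2} gives
$$
2rt+\tfrac47(rt-2)_+^2\le\sum_k(s_k+d_k)r^k\le1+rt+\tfrac{125}{49}\Delta.
$$
Rearranging proves the claim.
\end{proof}

\section{Cholesky factorizations and exponential test functions}\label{sec:large}

The next lemma is a dual form of the entropy bound $-W_2[u,v]\le\E[u\log u]+\E[v\log v]$ for probability densities $u,v$. Estimates of this type appear in \cite[Lemma~13]{Eldan} and \cite[Lemma~3.1]{CLWW}; in Gaussian space they are related to Fathi's symmetrized transport inequality~\cite{Fathi}. Our proof reveals one coordinate at a time, in the spirit of the entropic proof of Chang's lemma~\cite{IMR}.

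\begin{lemma}\label{lem:cholesky}
Let $u,v\ge0$ have mean $1$, let $t=-W_2[u,v]$, and let $0<\gamma<1$. There are homogeneous quadratic polynomials $Y_u,Y_v$ such that
$$
\log\E e^{Y_u}+\log\E e^{Y_v}\le\gamma\bigl(\tup{u,Y_u}+\tup{v,Y_v}\bigr)-\gamma^2t.
$$
\end{lemma}

\begin{proof}
The matrices $A=I+\gamma M_u$ and $B=I+\gamma M_v$ are positive definite with unit diagonal. Write $A=LL^{\mathsf T}$ and $B=UU^{\mathsf T}$, with $L$ lower triangular and $U$ upper triangular. Then $0<L_{ii}^2,U_{ii}^2\le1$, and $L^{\mathsf T}U$ has diagonal entries $L_{ii}U_{ii}$. Hence
\begin{equation}\label{eq:trace}
n-2\gamma^2t=\tr(AB)=\|L^{\mathsf T}U\|_{\HS}^2\ge\sum_iL_{ii}^2U_{ii}^2\ge\sum_i(L_{ii}^2+U_{ii}^2-1).
\end{equation}
Let $K=\operatorname{diag}(L_{ii})L^{-1}$, and put
$$
Y_u(x)=\tfrac12\bigl(\|K\|_{\HS}^2-|Kx|^2\bigr),\qquad\Lambda=\tfrac12\bigl(\|K\|_{\HS}^2-n\bigr).
$$
On the cube, $Y_u$ is homogeneous of degree $2$. We have $(Kx)_i=x_i-p_i$, where $p_i$ depends only on $x_1,\dots,x_{i-1}$. Thus $Y_u-\Lambda=\sum_i(x_ip_i-p_i^2/2)$. Integrating out $x_n,\dots,x_1$ in turn and using $\cosh p\le e^{p^2/2}$, we get $\log\E e^{Y_u}\le\Lambda$. On the other hand,
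$$
\gamma\tup{u,Y_u}-\Lambda=\tfrac12\bigl(n-\tr(KAK^{\mathsf T})\bigr)=\tfrac12\sum_i(1-L_{ii}^2).
$$
Construct $Y_v$ from $U$ in the same way, with the order of the coordinates reversed. Adding the two estimates and using \eqref{eq:trace} proves the lemma.
\end{proof}

\begin{prop}\label{prop:large}
Let $u,v\ge0$ have mean $1$, and suppose that $t=-W_2[u,v]>0$. Put $V=\|u\|_{-1}\|v\|_{-1}$. Then, for all $0\le a<1$ and $y\in\R$,
\begin{equation}\label{eq:large}
a^2+\frac1V\int_a^12\lambda e^{\lambda y}\,d\lambda\le e^{y^2/(2t)}.
\end{equation}
\end{prop}

\begin{proof}
Let $Y$ be homogeneous of degree $2$, and put $m(\lambda)=\E e^{\lambda Y}$. By Jensen's inequality, \eqref{eq:duality} and \eqref{eq:SV},
$$
e^{\lambda\tup{u,Y}}\le\bigl\langle u,e^{\lambda Y/2}\bigr\rangle^2
\le\|u\|_{-1}^2\Bigl(m(\lambda)+\tfrac14\En(e^{\lambda Y},\lambda Y)\Bigr)
=\|u\|_{-1}^2\Bigl(m(\lambda)+\frac\lambda2m'(\lambda)\Bigr).
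$$
Multiply by $2\lambda$ and integrate over $[a,1]$. Since $m(a)\ge1$, we obtain
$$
\E e^Y\ge a^2+\|u\|_{-1}^{-2}\int_a^12\lambda e^{\lambda\tup{u,Y}}\,d\lambda.
$$
The same holds for $v$.

Let $\psi(y)$ be the logarithm of the left side of \eqref{eq:large}. The function $\psi$ is convex, with $0<\psi'<1$. Fix $y$ and apply Lemma~\ref{lem:cholesky} with $\gamma=\psi'(y)$. Put $\bar y=\frac12(\tup{u,Y_u}+\tup{v,Y_v})$. The preceding bound and Cauchy--Schwarz give
$$
\psi(\bar y)\le\tfrac12\bigl(\log\E e^{Y_u}+\log\E e^{Y_v}\bigr)\le\gamma\bar y-\gamma^2t/2.
$$
By convexity, $\psi(y)\le\psi(\bar y)+\gamma(y-\bar y)\le\gamma y-\gamma^2t/2\le y^2/(2t)$.
\end{proof}

\section{Proofs of the level inequalities}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:level2}]
Put $V=\|u\|_{-1}\|v\|_{-1}$. Since $V\ge1$, we may assume that $t>0$. Taking $a=0$ and $y=t$ in \eqref{eq:large}, and using $e^{\lambda-1}\ge\lambda$, we get
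$$
V\ge e^{t/2}\int_0^12\lambda^{1+t}\,d\lambda=\frac{e^{t/2}}{1+t/2}.
$$
This is \eqref{eq:level2-large}.

For \eqref{eq:level2}, first replace $u,v$ by their even parts. This preserves non-negativity, the means and $t$, and does not increase $V$. Choose $c>0$ with $\|cu\|_{-1}=\|v/c\|_{-1}$. Applying \eqref{eq:Delta} to the admissible pair $(cu,v/c)$ gives $V=1+t/3+\Delta$. Put
$$
\beta=\log(4/3)=0.287682\ldots,\qquad\delta(t)=(4/3)^t-1-t/3.
$$
The function $\delta$ is strictly convex and vanishes at $0$ and $1$. As $\Delta\ge0$, this settles $0<t\le1$. It remains to show that $\Delta>\delta(t)$, or equivalently $V>(4/3)^t$, for $t>1$.

\medskip\noindent\emph{The range $1<t\le1.25$.}
We have $\delta'(1)=0.05024\ldots$, and $\delta''<0.12$ on this interval. Thus $\delta(1+\varepsilon)\le0.0503\,\varepsilon+0.06\,\varepsilon^2$, and Proposition~\ref{prop:near} applies.

\medskip\noindent\emph{The range $1.25\le t\le1.6$.}
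The sequence $(2k+1)\,0.9^k$ is largest at $k=9$, where it is less than $7.4$. By \eqref{eq:positivity}, $\Delta\ge(0.9t-1)/7.4$. At the two endpoints this line exceeds $0.0168$ and $0.059$, whereas $\delta(1.25)<0.0161$ and $\delta(1.6)<0.052$. Convexity of $\delta$ gives the claim.

\medskip\noindent\emph{The range $1.6\le t\le5.1$.}
By Corollary~\ref{cor:middle}, it suffices to show that
$$
\omega(t):=0.28\,t-0.392+\tfrac4{35}(t-2.8)_+^2-\delta(t)>0.
$$
On $[2.8,5.1]$, the bound $e^x\ge ex$ gives
$$
\omega'(t)=\tfrac8{35}t-\tfrac2{75}-\beta e^{\beta t}\le\bigl(\tfrac8{35}-e\beta^2\bigr)t-\tfrac2{75}<0.004\,t-\tfrac2{75}<0.
$$
Since $(4/3)^{5.1}<4.337$, we have $\omega(t)\ge\omega(5.1)>1.640-1.637>0$ there. On $[1.6,2.8]$ the function $\omega$ is concave, with $\omega(1.6)>0.056-0.052>0$ and $\omega(2.8)>0$.

\medskip\noindent\emph{The range $t\ge5.1$.}
Suppose that $V\le(4/3)^t$. Then \eqref{eq:large} with $a=1/3$ and $y=0.8t$ gives
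$$
\Psi(t):=\frac19e^{-0.32t}+\int_{1/3}^12\lambda\,e^{(0.8\lambda-0.32-\beta)t}\,d\lambda\le1.
$$
The function $\Psi$ is convex and $\Psi(0)=1$, so $\Psi(5.1)\le1$. However,
$$
\int_{1/3}^12\lambda e^{4.08\lambda}\,d\lambda=\frac{2\,(3.08\,e^{4.08}-0.36\,e^{1.36})}{4.08^2}>21.718,
\qquad e^{1.632}<5.115.
$$
Hence $\Psi(5.1)>\bigl(\frac19+\frac{21.718}{4.337}\bigr)/5.115>5.118/5.115>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of \eqref{eq:asymptotic}]
Since $D_if=\sum_{S\ni i}\hat f(S)\chi_{S\setminus\{i\}}$, we have, as in \cite[Lemma~4.3]{CLWW},
$$
\E D_if=\hat f(\{i\}),\qquad\sum_i\|D_if\|_{-1}^2=\Var(f),\qquad\sum_iW_2[D_if,D_ig]=3W_3[f,g].
$$
The weights $p_i=\hat f(\{i\})\hat g(\{i\})/W_1[f,g]$ are non-negative and sum to $1$. If $p_i=0$, then $D_if$ or $D_ig$ vanishes identically, and we discard the index $i$. Otherwise put
$$
t_i=-\frac{W_2[D_if,D_ig]}{\hat f(\{i\})\hat g(\{i\})},
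\qquad\text{so that}\qquad
t:=\sum_ip_it_i=-\frac{3W_3[f,g]}{W_1[f,g]}.
$$
Write $\ell=\ell(f,g)$. Cauchy--Schwarz, \eqref{eq:level2} and Jensen's inequality give
\begin{equation}\label{eq:chain}
e^{\ell}\ge\frac{\sum_i\|D_if\|_{-1}\|D_ig\|_{-1}}{W_1[f,g]}\ge\sum_ip_i(4/3)^{t_i}\ge(4/3)^t.
\end{equation}
Taking logarithms proves \eqref{eq:main}.

Suppose that equality holds. Then each $t_i$ lies in $\{0,1\}$, and all of them are equal by strict convexity. So $t\in\{0,1\}$ and $e^\ell=1+t/3$, that is,
$$
\sqrt{\Var(f)\Var(g)}=W_1[f,g]-W_3[f,g]=\tup{f^{=1}-f^{=3},\,g-\E g}.
$$
By the equality case of Cauchy--Schwarz, this identity is equivalent to \eqref{eq:equality}. Under \eqref{eq:equality}, monotonicity of $f$ and $g$ says that $|D_if^{=3}|\le\hat f(\{i\})$ for all $i$, and
$$
t=\frac{\sum_i\|D_if^{=3}\|^2}{\sum_i\hat f(\{i\})^2}.
$$
Thus $t=0$ exactly when $f^{=3}=0$, and $t=1$ exactly when $|D_if^{=3}|\equiv\hat f(\{i\})$ for all $i$. Conversely, in both cases $e^\ell=1+t/3=(4/3)^t$.

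The right side of \eqref{eq:level2-large} is log-convex in $t$, so we may use it in \eqref{eq:chain} in place of $(4/3)^t$. For $x=t_+/2$ this gives $x\le\ell+\log(1+x)$. As $\log(1+x)\le(1+x)/2$, we get $x\le2\ell+1$, and then $x\le\ell+\log(2+2\ell)$. This is \eqref{eq:asymptotic}.
\end{proof}

\begin{remark}[Gaussian space]
Let $F,G\in L^2(\gamma_n)$ be increasing, let $Q^{(k)}$ denote the $k$-th Hermite tensor, and put $w=\langle Q^{(1)}(F),Q^{(1)}(G)\rangle$. If $w>0$, Theorem~\ref{thm:main} gives
$$
\langle Q^{(3)}(F),Q^{(3)}(G)\rangle\ge-\frac{2w}{\log(4/3)}\,\log\left(\frac{\sqrt{\Var(F)\Var(G)}}w\right).
$$
So the constant $e^8$ in \cite[Proposition~17]{Eldan} can be replaced by $6.96$. Indeed, by truncation and mollification we may assume that $F,G$ are smooth and bounded, with bounded derivatives. Replace each Gaussian coordinate by a normalized sum of $m$ signs, obtaining increasing functions $f_m,g_m$. By Taylor's formula and the central limit theorem, their variances converge to those of $F,G$, and $k!\,W_k[f_m,g_m]\to\langle\E\nabla^kF,\E\nabla^kG\rangle=\langle Q^{(k)}(F),Q^{(k)}(G)\rangle$.
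\end{remark}

\section{From the sharp inequality to a correlation bound}\label{sec:correlation}

\begin{proof}[Proof of Corollary~\ref{cor:correlation}]
We follow \cite[Section~5]{CLWW}. Put $h(\rho)=\Cov(f,T_\rho g)$, $\sigma=\sqrt{\Var(f)\Var(g)}$ and $\ell=\ell(f,g)$. As observed in \cite{KKM}, $h'(\rho)=\sum_i\tup{D_if,T_\rho D_ig}\ge0$ on $[0,1]$.

Fix each coordinate independently with probability $p<1$, at a uniformly random value, and let $\tilde f,\tilde g$ be the restricted functions. By \cite[Lemmas~2.6 and~2.7]{CLWW},
$$
\E W_r[\tilde f,\tilde g]=\frac{(1-p)^r}{r!}h^{(r)}(p)\quad(r\ge1),\qquad
\E\Var(\tilde f)\le\Var(f),\qquad\E\Var(\tilde g)\le\Var(g).
$$
Apply Theorem~\ref{thm:main} to $\tilde f,\tilde g$, noting that $W_3$ vanishes whenever $W_1$ does. Since $(a,b)\mapsto a\log(b/a)$ is concave, averaging gives
$$
(1-p)^2h'''(p)\ge-6C_*\,h'(p)\log\frac{\sigma}{(1-p)h'(p)},
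$$
where the logarithm is non-negative. Antipodality gives $W_2[f,g]=0$. By Taylor's formula, the bound $(\rho-p)/(1-p)\le\rho$, and Jensen's inequality for the density $h'/h(\rho)$ on $[0,\rho]$,
$$
h(\rho)\ge\rho W_1[f,g]-3C_*\rho^2h(\rho)\log\frac{\sigma\log(1/(1-\rho))}{h(\rho)}.
$$
Take $\rho=1/(2\sqrt{1+\ell})$ and write $h(\rho)=\theta\rho W_1[f,g]$, where $\theta>0$. Since $3C_*<3.5$ and $\log(1/(1-\rho))\le1.4\rho$,
$$
1-\theta\le\frac7{8(1+\ell)}\Bigl(\theta\ell+\theta\log\frac{1.4}\theta\Bigr)\le\frac78\max\Bigl\{\theta,\frac{1.4}e\Bigr\}.
$$
This forces $\theta>1/2$. Hence $\Cov(f,g)\ge h(\rho)\ge W_1[f,g]/(4\sqrt{1+\ell})$, as claimed.
\end{proof}

\section{Sharpness and concluding remarks}\label{sec:sharpness}

The pair \eqref{eq:example} shows that Theorem~\ref{thm:main} is sharp. For Theorem~\ref{thm:asymptotic} we use threshold functions, which are standard test cases in this subject~\cite{KKM,Talagrand}.

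\begin{proof}[Proof of the converse in Theorem~\ref{thm:asymptotic}]
Fix $a>1$. Let $N=n-1$ and $m$ be even, with $m/\sqrt N\to a$ as $N\to\infty$. Let $f$ and $g$ be the indicators of $\{\sum_ix_i>m\}$ and $\{\sum_ix_i>0\}$. Then $2D_if$ and $2D_ig$ are the indicators of the slices $\sum_{j\ne i}x_j=m$ and $\sum_{j\ne i}x_j=0$. For distinct $j,k\ne i$, the mean of $x_jx_k$ is $\frac{m^2-N}{N(N-1)}$ on the first slice and $-\frac1{N-1}$ on the second. Therefore
$$
-\frac{3W_3[f,g]}{W_1[f,g]}=\binom N2\frac{m^2-N}{N(N-1)^2}\longrightarrow\frac{a^2-1}2.
$$
Let $\varphi$ be the standard normal density and $p=\int_a^\infty\varphi$. Then $W_1[f,g]\to\varphi(a)\varphi(0)$, $\Var(f)\to p(1-p)$ and $\Var(g)=1/4$. As $a\to\infty$ we have $p\sim\varphi(a)/a$. So, if $N$ grows fast enough with $a$,
\[
\ell=\frac{a^2}4-\frac12\log a+O(1),\qquad
-\frac{W_3[f,g]}{W_1[f,g]}=\frac{a^2}6+O(1)=\frac23\Bigl(\ell+\frac14\log\ell+O(1)\Bigr).\qedhere
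\]
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:asymptotic} determine both the uniform and the asymptotic constant. They locate the coefficient of the second-order term $\log\ell$ only between $1/4$ and $1$.

\begin{ques}
Can $\log(2+2\ell)$ in \eqref{eq:asymptotic} be replaced by $\frac14\log(1+\ell)+O(1)$?
\end{ques}

\end{document}
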